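# On the Classification of Binomial Niho Bent Functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $q=2^m$ and $d=s(q-1)+1$. We determine, for every $m$, all bent functions on $\mathbb F_{q^2}$ of the form $\operatorname{tr}(ax^{q+1})+\operatorname{Tr}(bx^d)$. Apart from degenerate exponents, they are exactly the three classes that go back to Dobbertin, Leander, Canteaut, Carlet, Felke and Gaborit (2006).

By Niho's reduction, bentness means that no member of a certain family of equations has three roots on the unit circle. Adapting a recent idea of Xiong and Yan, we count the three-element subsets of the circle that lie in a root set. Normalization and a resolvent turn this count into a trace condition in one variable over $\mathbb F_q$, which we solve completely. Exponents for which the normalization loses information are settled by power sums.

## 1. Introduction and main result

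Let $q=2^m$, and let $\operatorname{tr}$ and $\operatorname{Tr}$ be the absolute traces of $\mathbb F_q$ and $\mathbb F_{q^2}$. A function $f:\mathbb F_{q^2}\to\mathbb F_2$ is *bent* if its Walsh transform
$$\mathcal W(c)=\sum_{x\in\mathbb F_{q^2}}(-1)^{f(x)+\operatorname{Tr}(cx)}$$
takes only the values $\pm q$. Bent functions were introduced by Rothaus [14]. They are the Boolean functions farthest from all affine functions, and finding those with few trace terms is a classical problem in coding theory and cryptography.

Exponents $d=s(q-1)+1$ are named after Niho [13]. The parameter $s$ is read modulo $q+1$, so fractions are allowed. In 2006, Dobbertin et al. [7] studied the binomials
$$f(x)=\operatorname{tr}(ax^{q+1})+\operatorname{Tr}(bx^{s(q-1)+1}),\qquad a\in\mathbb F_q,\ b\in\mathbb F_{q^2}^*,\tag{1.1}$$
whose quadratic term corresponds to the Niho exponent $s=1/2$. They found bent functions for $s=3$, for $s=1/4$ with $m$ odd, and for $s=1/6$ with $m$ even. Helleseth, Kholosha and Mesnager [9] later removed a restriction on $b$ in the case $s=3$.

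These examples led to a large literature; see the survey [12]. Leander and Kholosha [11] extended the class $s=1/4$ to functions with more terms. Carlet and Mesnager [3] showed that Niho bent functions correspond to hyperovals of $\mathrm{PG}(2,q)$; see also [1]. The classes $s=3$ and $s=1/6$ give the Subiaco and Adelaide hyperovals [9].

No fourth class of the form (1.1) has been found. To our knowledge, it has remained open whether one exists. The difficulty is that $s$ may vary with $m$. Point counting on curves, which classifies hyperovals of small degree [4, 10], does not reach such exponents.

In this paper we settle the question for all $m$ and all $s$. We omit $s\equiv0,1$, where the second term of (1.1) is linear, and $s\equiv1/2$, where it merges with the first.

**Theorem 1.1.** *Let $s\not\equiv0,1,1/2\pmod{q+1}$. The function (1.1) is bent if and only if $a=b^{q+1}$ and one of $s$, $1-s$ is congruent modulo $q+1$ to a value in the following table.*

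| Value | Condition on $m$ |
|---|---|
| $3$ | none |
| $1/4$ | $m$ odd |
| $1/6$ | $m$ even |

For example, the possible values of $s$ are $3,9,25,31$ when $m=5$, and $3,11,55,63$ when $m=6$. The sufficiency in Theorem 1.1 is known [7, 9], and a short proof appears along the way. The necessity is the new result.

The proof runs as follows. Put $t=1-2s$. Niho's reduction attaches to $f$ a family of equations on the unit circle, and $f$ is bent exactly when none of them has three roots. Xiong and Yan [15] determined the correlation distribution for $s=4$ by counting small root sets instead of equations. Each such set determines its equation, can be normalized by a rotation, and descends to $\mathbb F_q$ through a resolvent.

We apply this idea to three-element root sets. The norm that decides whether a normalized triple can be rotated into a root set splits into three terms, one for each entry of the resolvent. When $\gcd(t,q+1)=1$, bentness therefore becomes a trace identity in one variable. We solve it by following a few orbits of multiplication by $2$ modulo $q+1$. Trace conditions of this kind are familiar from the theory of flocks and herds of ovals [5, 6], and the exponents that survive are those of the unified construction in [5].

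When $\gcd(t,q+1)>1$, rotations reach only a coset of a subgroup of the circle. There we use a power-sum criterion in the style of Glynn [8] and Abdukhalikov and Ho [2], and compare the real and $2$-adic sizes of multiples of $t/(q+1)$.

Section 2 fixes notation, and Section 3 passes to root counts. Section 4 derives the trace condition, and Section 5 solves it. Section 6 treats the case $\gcd(t,q+1)>1$, and Section 7 completes the proof. Appendix A contains the power-sum identities.

## 2. Preliminaries

Put $L=q+1$ and $\bar z=z^q$, and let $U=\{u\in\mathbb F_{q^2}:u^{L}=1\}$. Every $x\in\mathbb F_{q^2}^*$ is uniquely $\lambda u$ with $\lambda\in\mathbb F_q^*$ and $u\in U$. For $w\in U$ write $[w]=w+w^{-1}\in\mathbb F_q$.

Recall that $X^2+X+\alpha$ is irreducible over $\mathbb F_q$ if and only if $\operatorname{tr}(\alpha)=1$. For $w\in U\setminus\{1\}$ the polynomial $X^2+[w]X+1$ is irreducible, so
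$$\operatorname{tr}(1/[w])=1.\tag{2.1}$$

**Lemma 2.1.** *For $y\in\mathbb F_{q^2}$, the equation $yv+\bar y\bar v=1$ has two solutions $v\in U$ if $\operatorname{tr}(y\bar y)=1$, and none otherwise.*

*Proof.* We may assume $y\ne0$. Put $X=yv$. The conditions on $v$ say that $X+\bar X=1$ and $X\bar X=y\bar y$. Equivalently, $X$ is a root of $X^2+X+y\bar y$ outside $\mathbb F_q$. ∎

Every function $G:U\to\mathbb F_{q^2}$ has a unique expansion in the monomials $u^y$, with $y$ modulo $L$. The coefficient of $u^y$ is $\sum_u G(u)u^{-y}$.

We write $v_2$ for the $2$-adic valuation on $\mathbb Q$. We shall also use two elementary facts.

* Each residue modulo $L$ has exactly one even representative in $(-L,L)$.
* For $h<p$, the sums $\sum_{j=h}^{p-1}\pm2^j$ are exactly the odd multiples of $2^h$ of absolute value less than $2^p$.

## 3. Root counts and Niho's reduction

Put $t=1-2s$. The hypothesis of Theorem 1.1 becomes $t\not\equiv0,\pm1\pmod L$, which we assume from now on. For $\lambda\in\mathbb F_q$ and $u\in U$ we have $f(\lambda u)=\operatorname{tr}(\lambda g(u))$, where
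$$g(u)=\sqrt a+bu^t+\bar bu^{-t}.$$
Replacing $(t,b)$ by $(-t,\bar b)$ does not change $g$. Let $N(c)$ be the number of roots $u\in U$ of
$$g(u)+cu+\bar c\bar u=0.\tag{3.1}$$
Call $g$ *admissible* if $N(c)\le2$ for all $c\in\mathbb F_{q^2}$.

**Lemma 3.1.** *The function $f$ is bent if and only if $g$ is admissible. In that case every $N(c)$ is $0$ or $2$.*

*Proof.* Summing first over $\lambda$ gives $\mathcal W(c)=q(N(c)-1)$. So $f$ is bent exactly when every $N(c)$ is $0$ or $2$. By Parseval's identity, $\sum_c(N(c)-1)^2=q^2$. If every $N(c)\le2$, each of the $q^2$ summands must equal $1$. ∎

**Lemma 3.2.** *If $a=0$, then $g$ is not admissible.*

*Proof.* Choose the sign and representative so that $t$ is even and $0<t<L$. Then $t\ne q$, so $\nu=v_2(t)<m$. The order $M$ of $t$ modulo $L$ exceeds $t/\gcd(t,L)\ge2^\nu$.

The product $g^{2^\nu-1}=\prod_{j<\nu}(bu^t+\bar bu^{-t})^{2^j}$ has one nonzero term $u^{kt}$ for each odd $k$ with $|k|<2^\nu$. Only $k=1$ is congruent to $1$ modulo $M$, so the coefficient of $u^t$ is nonzero. But $t$ has the form $\sum_{j=\nu}^{m-1}\pm2^j$. By Lemma A.1, $g$ is not admissible. ∎

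Multiplying $g$ by an element of $\mathbb F_q^*$ only permutes the numbers $N(c)$. In Sections 4–6 we therefore assume
$$g(u)=1+bu^t+\bar bu^{-t},\qquad \beta:=b\bar b\in\mathbb F_q^*.$$
In terms of the original coefficients, $\beta=b^{q+1}/a$.

## 4. Three-root incidences

Consider the incidence set
$$I=\{(c,S):c\in\mathbb F_{q^2},\ S\subset U,\ |S|=3,\ \text{every }u\in S\text{ satisfies (3.1)}\}.$$
Then $|I|=\sum_c\binom{N(c)}3$, so $g$ is admissible if and only if $I$ is empty. We count $I$ by its second coordinate.

For distinct $u_1,u_2,u_3\in U$, put
$$w_1=u_2/u_3,\qquad w_2=u_3/u_1,\qquad w_3=u_1/u_2,\qquad r_i=[w_i]\in\mathbb F_q^*.$$
We call $(r_1,r_2,r_3)$ the *resolvent* of the triple. It is unchanged by rotations $u_i\mapsto\lambda u_i$ with $\lambda\in U$. Direct expansion gives
$$\sum_i r_iu_i=0,\qquad D:=\sum_ir_i=\frac{(u_1+u_2)(u_2+u_3)(u_3+u_1)}{u_1u_2u_3}\ne0,\qquad D^2=r_1r_2r_3.\tag{4.1}$$
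Define
$$\gamma=\frac{r_1u_1^t+r_2u_2^t+r_3u_3^t}{D},\qquad \psi(w)=1+\frac{[w^t]}{[w]}\quad(w\in U\setminus\{1\}).$$

**Lemma 4.1.** *The set $\{u_1,u_2,u_3\}$ occurs in $I$ if and only if $b\gamma+\bar b\bar\gamma=1$. It then determines $c$ uniquely.*

*Proof.* The maps $u\mapsto cu+\bar c\bar u$ are precisely the $\mathbb F_q$-linear forms on $\mathbb F_{q^2}$. The elements $u_1,u_2$ form a basis over $\mathbb F_q$, so exactly one form agrees with $g$ at $u_1$ and $u_2$. By (4.1), it also agrees at $u_3$ if and only if $\sum_i r_ig(u_i)=0$. Now divide by $D$. ∎

The next identity separates the three entries of the resolvent.

**Lemma 4.2.** *We have $\gamma\bar\gamma=\psi(w_1)+\psi(w_2)+\psi(w_3)$.*

*Proof.* Since the $r_i$ lie in $\mathbb F_q$,
$$D^2\gamma\bar\gamma=\sum_{i,j}r_ir_j(u_i/u_j)^t=D^2+r_2r_3[w_1^t]+r_3r_1[w_2^t]+r_1r_2[w_3^t].$$
Divide by $D^2=r_1r_2r_3$. ∎

Put $\varepsilon(w)=\operatorname{tr}(\beta\psi(w))$, and define
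$$W=\{(w_1,w_2,w_3)\in(U\setminus\{1\})^3:\ w_1w_2w_3=1,\ \varepsilon(w_1)+\varepsilon(w_2)+\varepsilon(w_3)=1\}.$$

**Theorem 4.3.** *If $W$ is empty, so is $I$. If $\gcd(t,L)=1$, then $3|I|=|W|$. Moreover, $W$ is empty if and only if*
$$\operatorname{tr}(\beta\psi(w))=0\qquad\text{for all }w\in U\setminus\{1\}.\tag{4.2}$$

*Proof.* Every ordered triple of distinct points is uniquely a rotation of a normalized triple, that is, one with $u_3=1$. Normalized triples correspond bijectively to the triples $(w_1,w_2,w_3)\in(U\setminus\{1\})^3$ with product one.

Rotation by $\lambda$ multiplies $\gamma$ by $\lambda^t$. By Lemma 4.1, the rotated triple occurs in $I$ exactly when $v=\lambda^t$ solves $b\gamma v+\overline{b\gamma v}=1$. By Lemmas 2.1 and 4.2, this equation has two solutions $v\in U$ if $(w_1,w_2,w_3)\in W$, and none otherwise. This proves the first assertion.

If $\gcd(t,L)=1$, each $v$ comes from exactly one $\lambda$. Hence $6|I|=2|W|$.

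Clearly (4.2) implies $W=\emptyset$. Conversely, if $W=\emptyset$, the triple $(w,w,w^{-2})$ gives $\varepsilon(w^{-2})=0$, and $w\mapsto w^{-2}$ permutes $U\setminus\{1\}$. ∎

## 5. Solving the trace condition

In this section no assumption is made on $\gcd(t,L)$.

**Theorem 5.1.** *Condition (4.2) holds if and only if $\beta=1$ and one of the following holds modulo $L$:*
$$t\equiv\pm5;\qquad t\equiv\pm1/2\text{ with }m\text{ odd};\qquad t\equiv\pm2/3\text{ with }m\text{ even}.$$

### 5.1. The three solutions

Let $\beta=1$ and $x=[w]$.

* For $t=5$ we have $\psi(w)=x^4+x^2$, which has trace zero.
* For $t=1/2$ we have $\psi(w)=1+x^{-1/2}$. By (2.1), this has trace zero when $m$ is odd.
* For $t=2/3$ and $m$ even, write $w=v^3$ and $y=[v]$. Then
$$\psi(w)=1+\frac{y^2}{y^3+y}=1+\frac1{y+1}+\frac1{(y+1)^2},$$
which has trace zero.

### 5.2. Doubling orbits

Assume (4.2). After a change of sign, we may write $t=2T+1$ with $1\le T\le q/2-1$. Let $\|j\|$ be the distance from $j$ to the nearest multiple of $L$. For $j\not\equiv0\pmod L$, define
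$$V(j)=\{i:0\le i<m,\ \|2^ij\|\le T\},\qquad \beta_i=\beta^{2^{m-1-i}}.$$

**Lemma 5.2.** *We have $\sum_{i\in V(j)}\beta_i=0$ for every $j\not\equiv0\pmod L$.*

*Proof.* We have $\psi(w)=\sum_{0<|k|\le T}v^{k}$ with $v=w^2$. This sum also vanishes at $v=1$. Hence
$$\sum_{h=0}^{m-1}\beta^{2^h}\sum_{0<|k|\le T}v^{2^hk}=0\qquad\text{for all }v\in U.$$
Take the coefficient of $v^{2^{m-1}j}$ and put $i=m-1-h$. ∎

We use the following values of $\|2^ij\|$ for $i=0,\dots,m-1$. The last three rows are used only when $m\ge4$, $m\ge7$ and $m\ge7$, respectively.

| $j$ | Initial values | Remaining values |
|---|---|---|
| $1$ | $2^i$ for $i\le m-1$ | none |
| $3$ | $3\cdot2^i$ for $i\le m-3$ | $q/4+1,\ q/2-1$ |
| $5$ | $5\cdot2^i$ for $i\le m-4$ | $3q/8+1,\ q/4-1,\ q/2-2$ |
| $9$ | $9\cdot2^i$ for $i\le m-5$ | $7q/16+1,\ q/8-1,\ q/4-2,\ q/2-4$ |

*Proof of necessity in Theorem 5.1.* Put $\ell=\lfloor\log_2T\rfloor\le m-2$. Taking $j=1$ gives
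$$\beta_0+\dots+\beta_\ell=0.\tag{5.1}$$
In particular $T\ge2$. If $T=2$, then $t=5$, and (5.1) gives $\beta=1$.

Suppose that $T>q/4$. Then $\ell=m-2$, and (5.1) says $\operatorname{tr}(\beta)=\beta$. Thus $\beta=1$, $m$ is odd, and every $V(j)$ has even size. The orbit of $j=L/3$ has constant norm $L/3$, so $T<L/3$. This excludes $m=3$. For $m\ge5$ it gives $T<3q/8$, and then $V(3)=\{0,\dots,m-4\}\cup\{m-2\}$ has odd size, a contradiction.

It remains to treat $3\le T\le q/4$. Here $V(3)=\{0,\dots,\ell'\}$ with $\ell'\ge0$ and $\ell'\in\{\ell-2,\ell-1\}$. Comparing with (5.1) and using $\beta_\ell\ne0$, we get $\ell'=\ell-2$ and $\beta_{\ell-1}=\beta_\ell$. Therefore
$$\beta=1,\qquad \ell\ge3\text{ is odd},\qquad 2^\ell\le T<3\cdot2^{\ell-1},$$
and every $V(j)$ has even size. There are three cases.

*Case $\ell\le m-4$.* Here $T<3q/32<q/8-1$, so only the initial values in the table contribute. The size of $V(5)$ is $\ell-2$ or $\ell-1$. Since it is even, $T\ge5\cdot2^{\ell-2}$. But then $|V(9)|=\ell-2$ is odd, a contradiction.

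*Case $\ell=m-2$.* Then $T=q/4$ and $m$ is odd. So $t=q/2+1\equiv1/2$.

*Case $\ell=m-3$.* Now $m$ is even and $T$ lies in $J=[q/8,3q/16)$. So does $T_0=(q-4)/6$, which corresponds to the solution $t\equiv-2/3$ of Section 5.1. Suppose that $T\ne T_0$. Apply Lemma 5.2 to both $T$ and $T_0$. For each $j$, an even number of the values $\|2^ij\|$ with $0\le i<m$ must lie in $(\min(T,T_0),\max(T,T_0)]$.

Take $j=(L+y)/6$, where $y=1$ if $T>T_0$ and $y=-5$ if $T<T_0$. Then $j$ is $T_0+1$ or $T_0$, so it lies in that interval. For $1\le i<m$,
$$\|2^ij\|=\left\|\frac{L+(-2)^{i-1}y}{3}\right\|.$$
Except when $y=-5$ and $i=m-1$, we have $-5q/16\le(-2)^{i-1}y\le5q/8$, and the norm exceeds $3q/16$. In the exceptional case the norm is $(q/4-1)/3<q/8$. So the orbit meets $J$ exactly once, a contradiction. Hence $T=T_0$. ∎

## 6. Exponents having a common factor with $q+1$

In this section $g$ is admissible and $\delta=\gcd(t,L)>1$, so $\delta\ge3$. We prove the following.

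**Theorem 6.1.** *Under these assumptions, $\beta=1$ and $t\equiv\pm5\pmod L$.*

Choose the sign and representative so that $t$ is even and $0<t<L$. Put
$$M=L/\delta,\qquad t'=t/\delta,\qquad \rho=t/L=t'/M,\qquad \nu=v_2(\rho).$$
Then $2^\nu\le t'<M$ and $\nu\le m-2$. Also, $kt\equiv k't\pmod L$ if and only if $k\equiv k'\pmod M$.

We regard $\rho$ both as a real number and as a $2$-adic integer. Congruences for $\rho$ modulo powers of $2$ are meant in the second sense. Since $t'$ is even, no integer multiple $k\rho$ is an odd integer. So there is a unique number $r=k\rho-2n$ with $n\in\mathbb Z$ and $|r|<1$. We call it the *remainder* of $k$.

Write
$$(1+bX+\bar bX^{-1})^{2^n-1}=\sum_k\theta_n(k)X^k.$$
By Lemma A.2, there is an odd integer $e\ge3$ such that
$$\theta_n(k)\ne0\iff |k|<2^n\text{ and }|k|\not\equiv2^n\pmod e.\tag{6.1}$$
Moreover, $e=3$ if and only if $\beta=1$.

### 6.1. Two tests

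**Lemma 6.2.** *Let $r$ be the remainder of $k$.*

*(a) If $h=v_2(r)<m$, then $\sum_{k'\equiv k\ (M)}\theta_h(k')=0$.*

*(b) Let $y$ be an even integer with $0<|y|<2^p$. Put $h=v_2(y)$ and $H=v_2(r-y)$, and suppose that $p<H<m$. Then*
$$\sum_{k_1+2^pk_2\equiv k\ (M)}\theta_h(k_1)\,\theta_{H-p}(k_2)^{2^p}=0.$$

*Proof.* The number $Y=Lr$ is an even integer with $Y\equiv kt\pmod L$, $|Y|\le q$ and $v_2(Y-r)\ge m$.

In (a), $Y$ has the form $\sum_{j=h}^{m-1}\pm2^j$. Apply Lemma A.1 with $E=\{0,\dots,h-1\}$.

In (b), $Y-y$ is an odd multiple of $2^H$ of absolute value less than $q+2^p$, and hence less than $q$. Thus
$$Y=\sum_{j=h}^{p-1}\pm2^j+\sum_{j=H}^{m-1}\pm2^j.$$
Apply Lemma A.1 with $E=\{0,\dots,h-1\}\cup\{p,\dots,H-1\}$. ∎

**Lemma 6.3.** *We have $e\mid2^\nu-1$, $\nu\ge2$ and $\rho>1/3$.*

*Proof.* Apply Lemma 6.2(a) with $k=1$. Since $M>2^\nu$, only $k'=1$ can contribute. So $\theta_\nu(1)=0$, which gives the first two assertions.

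If $\rho<1/3$, then $M>3\cdot2^\nu$. The same argument with $k=3$ and $r=3\rho$ gives $e\mid2^\nu-3$, which is impossible. ∎

The remaining applications all use $k=2^p\pm1$.

**Lemma 6.4.** *In Lemma 6.2(b), let $k=2^p+\sigma$ with $\sigma=\pm1$, and suppose that $\theta_h(1)\theta_{H-p}(1)\ne0$. Then the sum has a nonzero term with $(k_1,k_2)\ne(\sigma,1)$. Furthermore:*

*(i) $M\le2^H+2^h+\sigma-1$;*

*(ii) $(h,H)\ne(1,p+1)$.*

The hypothesis on $\theta$ is automatic when $(h,H)=(1,p+1)$, because $\theta_1(1)=b$.

*Proof.* The term $(\sigma,1)$ is nonzero, so there is another nonzero term $(k_1,k_2)$. Since $|k_1|<2^h\le2^{p-1}$, the integer $k'=k_1+2^pk_2$ differs from $k$. It satisfies $k'\equiv k\pmod M$ and $|k'|\le2^H-2^p+2^h-1$. This gives (i).

Suppose that $(h,H)=(1,p+1)$, so $k_1,k_2\in\{0,\pm1\}$. The integer $Y=Lr$ equals $y+2^{p+1}z$, with $z$ odd and $|2^{p+1}z|<q$. In particular $v_2(Y)=1$. If $k_1=\sigma$ or $k_2=1$, then $|k-k'|$ is a power of $2$, which is not divisible by $M$. Three possibilities remain.

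* If $k'=0$ or $k'=-k$, then $M\mid k$. So $Y=0$, a contradiction.
* If $k'=-\sigma$, then $Y=-\sigma t$. This contradicts $\nu\ge2$.
* If $k'=-2^p$, then $t\equiv-2^{-p}Y\equiv2^{m-p}y-2z\pmod L$. The last integer has absolute value less than $q$ and is congruent to $2$ modulo $4$. It therefore equals $t$, again contradicting $\nu\ge2$. ∎

**Lemma 6.5.** *We have $e=3$ and $\beta=1$, and $\nu$ is even.*

*Proof.* If $\nu=2$, this follows from Lemma 6.3. If $\nu\ge3$, take $k=3$, $p=2$, $r=3\rho-2$ and $y=-2$, so $h=1$ and $H=\nu$. Inequality (i) would give $M\le2^\nu$, which is false. Hence $\theta_{\nu-2}(1)=0$, that is, $e\mid2^{\nu-2}-1$. Together with $e\mid2^\nu-1$, this gives $e=3$, and then $\nu$ is even. ∎

From now on, the hypothesis of Lemma 6.4 on $\theta$ just says that $h$ and $H-p$ are odd. We refer to its two conclusions as (i) and (ii).

### 6.2. The valuation of $t$

**Lemma 6.6.** *We have $\nu=2$.*

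*Proof.* Suppose that $\nu\ge4$. First take $p=3$.

* If $\rho<3/7$ or $\rho>5/7$, use $k=7$, with $y=-2$ or $y=-6$ respectively.
* If $5/9<\rho<7/9$, use $k=9$ and $y=-6$.

In each case $r-y=k\rho$, so $h=1$ and $H=\nu$. Then (i) contradicts $M\ge2^\nu/\rho$. Hence $3/7<\rho<5/9$, and in particular $M>\frac95t'$.

Put $\eta=\rho-1/2$. We claim that for odd $p$ with $3\le p<\nu$,
$$-\frac1{2(2^p-1)}<\eta<\frac1{2(2^p+1)}.\tag{6.2}$$
We have just proved this for $p=3$. Assume it for $p-2$, and let $k=2^p+\sigma$. Then $|k\eta|<33/14$, so $k\rho-2^{p-1}=k\eta+\sigma/2$ has absolute value less than $3$. If that absolute value exceeded $1$, we would have $r=k\rho+y$ with $y=-(2^{p-1}\pm2)$. Then $h=1$ and $H=\nu$, and (i) would give $M\le2^\nu+2$, which is false. So $|k\eta+\sigma/2|<1$ for both signs, and (6.2) follows.

Now take $p=\nu$ and $k=2^\nu+\sigma$, where $\sigma$ is chosen so that $\sigma\rho/2^\nu\equiv3\pmod4$. By (6.2) for $\nu-1$, we have $|k\eta|<17/14$. Hence $r=k\rho-2n$ with $2n\in\{2^{\nu-1},2^{\nu-1}\pm2\}$. Take $y=2^\nu-2n$. Then $h\in\{1,\nu-1\}$ is odd, and $r-y=k\rho-2^\nu$ has valuation $H=\nu+1<m$.

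Lemma 6.4 applies. By (i), $M\le\frac52\cdot2^\nu$, which forces $t'=2^\nu$. Write $M=2^{\nu+1}+\kappa$, so that $\eta=-\kappa/(2M)$. Then (6.2) for $\nu-1$ leaves only
$$\kappa\in\{\pm1,\pm3\}\qquad\text{or}\qquad(\nu,\kappa)=(4,5).$$
Also $\sigma\equiv-\kappa\pmod4$.

The second nonzero term given by Lemma 6.4 has $|k_1+2^\nu k_2|<\frac32\cdot2^\nu$. So it must satisfy $k_1+2^\nu k_2=k-M$, that is, $(k_1,k_2)=(\sigma-\kappa,-1)$.

If $|\kappa|\le3$, then $k_1=\pm2$, and $\theta_h(\pm2)=0$ because $h$ is odd. If $(\nu,\kappa)=(4,5)$, then $k\rho=240/37$, so $2n=6$, $h=1$ and $\theta_h(k_1)=\theta_1(-6)=0$. Both cases give a contradiction. ∎

**Lemma 6.7.** *One of the following holds:*

*(A) $3/5<\rho<5/7$ and $\rho\equiv4/3\pmod{32}$;*

*(B) $7/9<\rho<1$ and $\rho\equiv-4\pmod{32}$.*

*Proof.* We have $L=\delta M\ge15$, and $17$ is prime, so $m\ge5$. We also know that $\rho>1/3$ and $\rho\equiv4\pmod8$. In each row below, $h=1$ and $H=p+1<m$, contrary to (ii).

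| Excluded case | $k$ | $p$ | $r$ | $y$ |
|---|---|---|---|---|
| $\rho\equiv4\pmod{16}$ | $3$ | $2$ | $3\rho-2$ | $2$ |
| $\rho\equiv12\pmod{16}$ and $\rho<3/5$ | $5$ | $2$ | $5\rho-2$ | $2$ |
| $\rho\equiv28\pmod{32}$ and $3/5<\rho<7/9$ | $9$ | $3$ | $9\rho-6$ | $6$ |
| $\rho\equiv12\pmod{32}$ and $\rho>5/7$ | $7$ | $3$ | $7\rho-6$ | $-2$ |

Since $4/3\equiv12\pmod{32}$, only (A) and (B) remain. ∎

### 6.3. The two remaining ranges

**Lemma 6.8.** *Case (A) does not occur.*

*Proof.* Put $\eta=\rho-2/3$ and $\mu=v_2(3\rho-4)\ge5$. The integer $4M-3t'$ is a positive odd multiple of $2^\mu$. It is less than $\frac{11}5M\le\frac{11}{15}L<q$, so $\mu<m$.

If $\mu$ is odd, take $(k,p,y)=(3,2,2)$. If $\mu$ is even, take $(k,p,y)=(9,3,6)$. In both cases $h=1$, $H=\mu$, and $H-p$ is odd. So (i) gives $M\le2^\mu+2$. It follows that $4M-3t'<3\cdot2^\mu$, and hence $4M-3t'=2^\mu$. Writing $M=2^{\mu-1}+\kappa$, we obtain
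$$\eta=\frac{2\kappa}{3M}.$$

Put $K_p=2^p+(-1)^p$. We claim that
$$(-1)^pK_p\,\eta>-1/3\qquad(2\le p\le\mu-2).\tag{6.3}$$
For $p=2,3$ this is the range of $\rho$ in (A). Let $p\ge4$, and assume (6.3) for $p-1$ and $p-2$. Then $|\eta|<1/(3K_{p-2})$, so $|K_p\eta|<7/3$. Subtract from $K_p\rho$ the even integer $(2^{p+1}+4(-1)^p)/3$. The result is
$$z=K_p\eta-\tfrac23(-1)^p=K_p\left(\rho-\tfrac43\right)+\tfrac13\,2^{p+1}.$$
The first expression shows that $|z|<3$, and the second that $v_2(z)=p+1$. If $|z|>1$, the remainder of $K_p$ is $z+y$ with $y=\pm2$, contrary to (ii). So $|z|<1$, which gives (6.3).

Using (6.3) for $p=\mu-2$ and $p=\mu-3$, we get $2|\kappa|K_{\mu-3}<M$. Since $K_p\ge\frac78\cdot2^p$ and $\mu\ge5$, this implies $|\kappa|<3$. As $\kappa$ is odd, $\kappa=\pm1$.

Finally, take $p=\mu-1$, and let $k$ be the one of $2^p\pm1$ that is divisible by $3$. Then $|k\eta|=2k/(3M)<1$, so $r=k\rho-2k/3$. With $y=2k/3$ we have $h=1$ and $r-y=k(\rho-4/3)$. Thus $H=\mu=p+1$, contrary to (ii). ∎

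**Lemma 6.9.** *In case (B), $t=q-4$.*

*Proof.* Suppose that $t\ne q-4$. Since $v_2(t-\rho)\ge m$, the integer $t+4$ is a multiple of $32$, and $7q/9<t+4<q$. Hence $\mu=v_2(t+4)=v_2(\rho+4)$ satisfies $5\le\mu\le m-3$.

Put $\eta=1-\rho$. For odd $k>0$ and $j=\lfloor k\eta/2\rfloor$, the remainder of $k$ is
$$r=1+2j-k\eta=k(\rho+4)-5k+1+2j.\tag{6.4}$$

First let $k=2^p+1$ with $4\le p\le\mu-2$. If $j=1$, take $y=2^p-2$. Then $r-y=k(\rho+4)-6\cdot2^p$ has valuation $p+1$, contrary to (ii). So $(2^p+1)\eta$ does not lie in $[2,4)$. Starting from $9\eta<2$, induction on $p$ gives
$$(2^{\mu-2}+1)\eta<2.\tag{6.5}$$

Next let $p=\mu-1$ and $k=2^p-1$. By (6.5), $j\in\{0,1\}$. Take $y=6+2j-2^p$. Then $r-y=k(\rho+4)-2^{p+2}$, so $H=p+1$. We have $h=1$ if $j=0$, and $h=3$ if $j=1$. By (ii), $j=1$, and then (i) applies. Therefore
$$(2^{\mu-1}-1)\eta>2,\qquad M\le2^\mu+6.\tag{6.6}$$

The integer $\kappa=M\eta=M-t'$ is odd and positive, and $5M-\kappa=4M+t'=2^\mu\omega$ with $\omega$ odd. Substituting $\eta=5\kappa/(2^\mu\omega+\kappa)$ in (6.5) and (6.6) gives
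$$4\omega<5\kappa<8\omega,\qquad \omega\le5.$$
So $\kappa=\omega$ or $(\omega,\kappa)=(5,7)$. The latter is impossible, because $5\mid2^\mu\omega+\kappa$. Hence $\eta=5/(2^\mu+1)$.

Finally, let $p=\mu$ and $k=2^\mu-1$. Then $j=2$. With $y=10$, formula (6.4) gives $r-y=-10\cdot2^\mu/(2^\mu+1)$. Thus $h=1$ and $H=\mu+1<m$, contrary to (ii). ∎

Since $q-4\equiv-5\pmod L$, Lemmas 6.5–6.9 prove Theorem 6.1.

## 7. Completion of the classification

*Proof of Theorem 1.1.* With $t=1-2s$, the values $s=3,\ 1/4,\ 1/6$ correspond to $t=-5,\ 1/2,\ 2/3$. Replacing $s$ by $1-s$ changes the sign of $t$. The condition $a=b^{q+1}$ says that $a\ne0$ and $\beta=1$.

Suppose that the stated conditions hold. Then (4.2) holds by Theorem 5.1. So $I$ is empty by Theorem 4.3, and $f$ is bent by Lemma 3.1.

Conversely, let $f$ be bent. Then $a\ne0$ by Lemmas 3.1 and 3.2. If $\gcd(t,L)=1$, Theorem 4.3 gives (4.2), and Theorem 5.1 gives the conclusion. If $\gcd(t,L)>1$, the conclusion follows from Theorem 6.1. ∎

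*Remark 7.1.* For each $u\in U$, the solutions $c$ of (3.1) form a line in the affine plane $\mathbb F_{q^2}$, and these $q+1$ lines have distinct directions. Admissibility says that, together with the line at infinity, they form a dual hyperoval. So Theorem 1.1 also lists all dual hyperovals with line equations
$$cu+\bar c\bar u=1+bu^t+\bar bu^{-t}\qquad(u\in U).$$

## 8. Concluding remarks

The three known classes exhaust the bent functions (1.1) with nondegenerate $s$, in every even dimension. The proof combines the normalization of three-root incidences, the splitting of a norm along the resolvent, and power-sum tests for exponents that share a factor with $q+1$.

We have not treated binomials in which neither Niho exponent is the quadratic one. On the basis of computer experiments, the authors of [7] expect that no such bent function exists. In that case the rotation parameter enters Lemma 4.1 through two different powers, so Lemma 2.1 no longer applies, and we leave the question open.

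## Appendix A. Power sums

The first lemma is the necessary half of a known type of criterion [2, 8]. We include its short proof.

**Lemma A.1.** *Let $g$ be admissible, and let $E$ be a proper subset of $\{0,\dots,m-1\}$. Put $l=\sum_{j\in E}2^j$, and let $Y=\sum_{j\notin E}\pm2^j$, where $j$ runs over the remaining indices in $\{0,\dots,m-1\}$ and the signs are arbitrary. Then the coefficient of $u^Y$ in $g^l$ is zero.*

*Proof.* By Lemma 3.1, $N(c)$ is even. So for every $c\in\mathbb F_{q^2}$,
$$1=\sum_{u\in U}(g(u)+cu+\bar c\bar u)^{q-1}=\sum_{u\in U}\prod_{j=0}^{m-1}\left(g(u)^{2^j}+c^{2^j}u^{2^j}+c^{q2^j}u^{-2^j}\right).$$
The $3^m$ terms of the product involve distinct powers of $c$, all of degree less than $q^2$. Hence the coefficient of every nonconstant power of $c$ vanishes. One of these coefficients is $\sum_ug(u)^lu^{-Y}$. ∎

**Lemma A.2.** *Let $\zeta_1,\zeta_2\in\mathbb F_{q^2}$ be the roots of $Z^2+Z+\beta$, and let $e$ be the multiplicative order of $\zeta_1/\zeta_2$. Then $e$ is odd, $e\ge3$, and (6.1) holds. Moreover, $e=3$ if and only if $\beta=1$.*

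*Proof.* The roots are distinct and nonzero, so $e$ is odd and $e\ge3$. Put $Z=(bX)^{-1}$. Then $1+bX+\bar bX^{-1}=Z^{-1}(1+Z+\beta Z^2)$. Modulo $Z^{2^n}$,
$$(1+Z+\beta Z^2)^{2^n-1}\equiv\frac1{(1+\zeta_1Z)(1+\zeta_2Z)}=\sum_{j\ge0}(\zeta_1^{j+1}+\zeta_2^{j+1})Z^j.$$
Therefore
$$\theta_n(k)=b^k\left(\zeta_1^{2^n-k}+\zeta_2^{2^n-k}\right)\qquad(0\le k<2^n).$$
Since $\theta_n(-k)=\overline{\theta_n(k)}$, this proves (6.1). The last assertion follows from $\zeta_1^3+\zeta_2^3=1+\beta$. ∎
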